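\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\mathcal F}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hc}{\hat{c}}

\title[Odd cycles, even cycles and descent sets]{Odd cycles, even cycles and descent sets: \\ a short proof via a matrix of rank one}
\author{Claude}
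\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Heged\H{u}s and Roichman showed that descent sets of permutations with only odd cycles are distributed like ascent sets of permutations with only even cycles, one fixed point being allowed. We give a short self-contained proof which needs no characters, necklaces or Lyndon words. When the two families are weighted by a matrix $X$, their generating functions are in the ratio $\det(I+X) : (1+\tr X)$. The theorem is the case where $X$ has rank one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $n \ge 0$, write $OC(n)$ for the set of permutations in $S_n$ all of whose cycles have odd length. Write $EC(n)$ for the set of those whose cycles have even length, apart from at most one fixed point; the fixed point is present exactly when $n$ is odd. These two sets have long been known to be of the same size; see, e.g.,~\cite[Chapter 6]{Bona}.

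Put $[m] := \{1,\ldots,m\}$, and denote the {\em descent set} and the {\em ascent set} of $\pi \in S_n$ by
\[
    \Des(\pi) := \{i \in [n-1] \,:\, \pi(i) > \pi(i+1)\},
    \qquad
    \Asc(\pi) := [n-1] \setminus \Des(\pi).
\]
Our purpose is to give an elementary proof of the following result of Adin, Heged\H{u}s and Roichman.

\begin{theorem}[{\cite[Theorem 1.1]{AHR}}]\label{t:equid}
If $n \ge 1$ and $J \subseteq [n-1]$, then
\[
    |\{\pi \in OC(n) \,:\, \Des(\pi) = J\}|
    = |\{\pi \in EC(n) \,:\, \Des(\pi) = [n-1] \setminus J\}|.
\]
\end{theorem}

The original proof computes the values of higher Lie characters. Elizalde~\cite{Elizalde} later found a bijective proof (see also~\cite{AEHR}), as well as a proof by generating functions~\cite[Sections 2--3]{Elizalde}, which is the simplest earlier proof known to us. It is a brief calculation resting on three theorems: the Gessel--Reutenauer bijection with multisets of primitive necklaces~\cite{GR}, its counterpart for ascent sets, based on the alternating lexicographic order~\cite{GRR, Steinhardt}, and unique factorization into Lyndon words~\cite[Theorem 5.1.5]{Lothaire}.

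The present proof neither quotes nor reproves these theorems. Instead, we strengthen the statement until it yields to a minimal amount of checking. Cut $[n]$ into intervals, called blocks, and let a variable $x_{ab}$ mark each letter that a permutation sends from block $a$ to block $b$. Let $X = (x_{ab})$. Let $O(X)$ count the permutations in the sets $OC(n)$ which decrease on each block, and let $E(X)$ count those in the sets $EC(n)$ which increase on each block. We show (Theorem~\ref{t:det}) that
\begin{equation}\label{eq:intro}
    (1 + \tr X) \, O(X) = \det(I+X) \, E(X).
\end{equation}
If $X$ has rank one then $\det(I+X) = 1 + \tr X$, and Theorem~\ref{t:equid} follows.

The proof of~\eqref{eq:intro} consists of two observations. First, if each block is forced to move as a whole, then a permutation is determined by its block sizes, and both sides can be written down at once. Second, neither side changes when each block is split according to the destinations of its letters. A short extremal argument combines the two. The only outside facts used are inclusion--exclusion, the expansion of a determinant, and the identities $\tr(UV) = \tr(VU)$ and $\det(I+UV) = \det(I+VU)$. We do not obtain an explicit bijection.

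Section~\ref{sec:prel} contains the definitions. Identity~\eqref{eq:intro} is proved in Section~\ref{sec:det}, which ends with an account of the earlier ideas that it draws on (Remark~\ref{r:credit}). Theorem~\ref{t:equid} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:Lie}, which is not needed for the proof, recovers the main character identities of~\cite{AHR} by the same method.

\section{Preliminaries}\label{sec:prel}

We begin by defining the two series in~\eqref{eq:intro}. A {\em palette} is a finite set $A$ of {\em colors}, equipped with two linear orders $<_+$ and $<_-$. No relation between the two orders is assumed.

\begin{definition}\label{def:coloring}
{\rm (Colorings)}
Let $\pi \in S_n$ and $\ve \in \{+,-\}$. A map $c : [n] \to A$ is an {\em $\ve$-coloring} of $\pi$ if
\begin{enumerate}
    \item[(a)] $c$ is weakly increasing with respect to $<_\ve$; and
    \item[(b)] on each {\em block} $c^{-1}(a)$, the permutation $\pi$ is increasing if $\ve = +$ and decreasing if $\ve = -$.
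\end{enumerate}
Blocks may be empty. The set of $\ve$-colorings of $\pi$ is denoted $C_\ve(\pi)$.
\end{definition}

By a {\em matrix on $A$} we mean a matrix $X = (x_{ab})_{a,b \in A}$ each of whose entries is an indeterminate or zero. It is {\em generic} if its entries are distinct indeterminates.

\begin{definition}\label{def:series}
{\rm (Generating functions)}
For $\pi \in S_n$ and any map $c : [n] \to A$, let
\[
    \wt_X(\pi,c) := \prod_{i=1}^{n} x_{c(i),\, c(\pi(i))} .
\]
Define
\[
    O(X) := \sum_{n \ge 0} \, \sum_{\pi \in OC(n)} \, \sum_{c \in C_-(\pi)} \wt_X(\pi,c),
    \qquad
    E(X) := \sum_{n \ge 0} \, \sum_{\pi \in EC(n)} \, \sum_{c \in C_+(\pi)} \wt_X(\pi,c).
\]
These are formal power series with constant term $1$.
\end{definition}

For example, let $A = \{1,2\}$, both orders being the usual one, and let $t := x_{11} + x_{22}$. Up to degree three,
\[
    O(X) = 1 + t + x_{11}x_{22} + t \, x_{12}x_{21} + \cdots,
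    \qquad
    E(X) = 1 + t + x_{12}x_{21} + t \, x_{12}x_{21} + \cdots .
\]

\section{A determinantal identity}\label{sec:det}

\subsection{Main result}

This section is devoted to the following strengthening of Theorem~\ref{t:equid}.

\begin{theorem}\label{t:det}
For every palette $A$ and every matrix $X$ on $A$,
\[
    (1 + \tr X) \, O(X) = \det(I+X) \, E(X).
\]
\end{theorem}

Denote the difference of the two sides by
\[
    D(X) := (1 + \tr X) \, O(X) - \det(I+X) \, E(X).
\]

\subsection{Blocks that move as a whole}

We first treat the case in which the color of $i$ determines the color of $\pi(i)$.

\begin{lemma}\label{t:sparse}
If $X$ has at most one nonzero entry in each row, then $D(X) = 0$.
\end{lemma}

\begin{proof}
Draw an arrow $a \to b$ whenever $x_{ab} \ne 0$, and call the directed cycles of this graph, loops included, {\em circuits}. At most one arrow leaves each color, so the circuits are disjoint and every closed walk goes around one of them. For a circuit $\gamma$, let $y_\gamma$ be the product of the entries of $X$ along $\gamma$. Call $\gamma$ odd or even according to its length.

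Let $c$ be an $\ve$-coloring of $\pi$, of nonzero weight. The colors along each cycle of $\pi$ form a closed walk. Hence only colors on circuits are used, and $\pi$ maps each block into the next block of its circuit. As $\pi$ is injective, the blocks of a circuit $\gamma$ have a common size $m_\gamma$. Conversely, any choice of sizes $m_\gamma \ge 0$ arises from exactly one pair $(\pi,c)$: condition (a) of Definition~\ref{def:coloring} dictates $c$, and then condition (b) dictates $\pi$. The weight of this pair is $\prod_\gamma y_\gamma^{m_\gamma}$.

If $\gamma$ has length $d$, then the lengths of the cycles of $\pi$ colored by $\gamma$ are $d$ times the cycle lengths of $\pi^d$ on one block of $\gamma$. For $\ve = +$, the map $\pi^d$ is the identity on this block, and we get $m_\gamma$ cycles of length $d$. Thus $\pi \in EC(n)$ if and only if $m_\gamma = 0$ for all odd $\gamma$, except that one loop may have $m_\gamma = 1$. Therefore
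\[
    E(X) = (1 + \tr X) \prod_{\gamma \text{ even}} \frac{1}{1 - y_\gamma}.
\]
For $\ve = -$, the condition $\pi \in OC(n)$ forces $m_\gamma = 0$ when $d$ is even. When $d$ is odd, $\pi^d$ reverses the block, so its cycles there are all odd if and only if $m_\gamma \le 1$. Therefore
\[
    O(X) = \prod_{\gamma \text{ odd}} (1 + y_\gamma).
\]
Finally, the nonzero terms in the expansion of $\det(I+X)$ correspond to sets of circuits, a circuit of length $d$ contributing $(-1)^{d-1} y_\gamma$. Hence
\[
    \det(I+X) = \prod_{\gamma \text{ odd}} (1 + y_\gamma) \prod_{\gamma \text{ even}} (1 - y_\gamma).
\]
The three formulas give $D(X) = 0$.
\end{proof}

\subsection{Splitting the blocks}

We now recolor each letter $i$ by the pair of colors of $i$ and $\pi(i)$. Make $A^2$ a palette by declaring
\begin{align*}
    (a,b) <_+ (a',b') &\iff a <_+ a', \text{ or } a = a' \text{ and } b <_+ b'; \\
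    (a,b) <_- (a',b') &\iff a <_- a', \text{ or } a = a' \text{ and } b >_- b'.
\end{align*}
For a matrix $X$ on $A$, let $\hX$ be the matrix on $A^2$ whose entry in row $(a,b)$ and column $(a',b')$ is $x_{ab}$ if $a' = b$, and is zero otherwise.

\begin{lemma}\label{t:split}
Each of $O(X)$, $E(X)$, $\tr X$ and $\det(I+X)$ is unchanged when $X$ is replaced by $\hX$. In particular, $D(\hX) = D(X)$.
\end{lemma}

\begin{proof}
Fix $\pi \in S_n$ and a sign $\ve$. A map $[n] \to A^2$ has weight zero with respect to $\hX$ unless it has the form
\[
    \hc(i) = \big( c(i), c(\pi(i)) \big)
\]
for a (unique) map $c : [n] \to A$, and in that case $\wt_{\hX}(\pi,\hc) = \wt_X(\pi,c)$. For $O$ and $E$, it thus suffices to show that $c$ is an $\ve$-coloring of $\pi$ if and only if $\hc$ is.

Either property implies that $c$ is weakly increasing, so assume this. What remains of each property is a requirement on the pairs $i < j$ with $c(i) = c(j)$. For $c$, the requirement is
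\begin{equation}\label{eq:pair}
    \pi(i) < \pi(j) \quad \text{if } \ve = +, \qquad\qquad \pi(i) > \pi(j) \quad \text{if } \ve = -.
\end{equation}
If $c(\pi(i)) = c(\pi(j))$, then $\hc(i) = \hc(j)$, and the requirement for $\hc$ is also~\eqref{eq:pair}. Otherwise, the requirement for $\hc$ is $\hc(i) <_\ve \hc(j)$. This is again equivalent to~\eqref{eq:pair}, since $\pi(i)$ and $\pi(j)$ then compare in the same way as their colors.

For the trace and the determinant, let $U$ be the $A^2 \times A$ matrix whose row $(a,b)$ has $x_{ab}$ in column $b$, and let $V$ be the $A \times A^2$ matrix whose column $(a,b)$ has $1$ in row $a$, all other entries being zero. Then $UV = \hX$ and $VU = X$, so $\tr \hX = \tr X$ and $\det(I+\hX) = \det(I+X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:det}}\label{subsec:proof_det}

It is enough to consider generic matrices, since all others are obtained from them by substitution. Suppose that, for some generic $X$, a monomial $\mu$ has a nonzero coefficient in $D(X)$, and let $n$ be its degree. Among all such examples of degree $n$, over all palettes, choose one in which $\mu$ involves as many distinct indeterminates as possible. This can be done, since their number is at most $n$.

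Let $A$ be the palette of $X$, and let $Y$ be a generic matrix on $A^2$. The substitution $Y \mapsto \hX$ sends each indeterminate in row $(a,b)$ of $Y$ to $x_{ab}$ or to zero. By Lemma~\ref{t:split}, it sends $D(Y)$ to $D(X)$. Hence $\mu$ is the image of some monomial $\nu$, of degree $n$, with a nonzero coefficient in $D(Y)$.

The monomial $\nu$ must involve two distinct indeterminates from the same row of $Y$. Otherwise, setting to zero all the indeterminates absent from $\nu$ would preserve the coefficient of $\nu$, and contradict Lemma~\ref{t:sparse}. Neither of these two indeterminates is sent to zero, so they have the same image. Thus $\nu$ involves more distinct indeterminates than $\mu$, contrary to the choice of $\mu$. \qed

\begin{remark}\label{r:credit}
Several of the ingredients have precedents. Placing the decreasing blocks on the odd side follows Elizalde, as does the use of inclusion--exclusion in the next section. The three products in Lemma~\ref{t:sparse} are finite analogues of his products over Lyndon words~\cite[Section 3]{Elizalde}. The weight $\wt_X$ is familiar from combinatorial proofs of MacMahon's master theorem~\cite{CF}. The passage from $VU$ to $UV$ is the state splitting of symbolic dynamics~\cite{Williams, LM}. Repeated indefinitely, it would produce the periodic sequences that are sorted in the necklace bijections of~\cite{GR, GRR, Steinhardt}; because $X$ and the two orders are arbitrary, a single step suffices here. A related step-by-step refinement in Coxeter groups is due to B\'edard; see~\cite[Section 2]{Lusztig}.
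\end{remark}

\section{Proof of Theorem~\ref{t:equid}}\label{sec:proof}

Take $A = [k]$ with $k \ge n$, let both orders be the usual one, and let $x_{ab} := x_a$ for all $a,b$. This matrix has rank one, so $\det(I+X) = 1 + \tr X$. Cancelling this factor in Theorem~\ref{t:det} gives
\begin{equation}\label{eq:OE}
    O(X) = E(X).
\end{equation}
The weight of a coloring $c$ is now $x_{c(1)} \cdots x_{c(n)}$, and it determines $c$, since $c$ is weakly increasing.

Given $K \subseteq [n-1]$, choose a weakly increasing map $c : [n] \to [k]$ with $c(i) < c(i+1)$ exactly for $i \in K$. Then $c \in C_-(\pi)$ if and only if $\Asc(\pi) \subseteq K$, and $c \in C_+(\pi)$ if and only if $\Des(\pi) \subseteq K$. Comparing the coefficients of $x_{c(1)} \cdots x_{c(n)}$ in~\eqref{eq:OE}, we get
\[
    |\{\pi \in OC(n) \,:\, \Asc(\pi) \subseteq K\}|
    = |\{\pi \in EC(n) \,:\, \Des(\pi) \subseteq K\}|
    \qquad (\forall K \subseteq [n-1]).
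\]
By inclusion--exclusion, the same equality holds with the conditions $\Asc(\pi) = K$ and $\Des(\pi) = K$. For $K = [n-1] \setminus J$, this is the theorem. \qed

\section{Higher Lie characters}\label{sec:Lie}

We close with the character identities~\cite[Theorems 1.2--1.4]{AHR}. To translate permutations into characters we quote, as in~\cite{AHR}, a result of Gessel and Reutenauer.

Let $\psi^\lambda$ be the higher Lie character of $S_n$ indexed by $\lambda \vdash n$; see~\cite[Subsection 2.1]{AHR}. Let $\ch$ be the Frobenius characteristic, $p_r$ the $r$-th power sum, and $\f_{n,K}$ the fundamental quasisymmetric function, namely the sum of $x_{i_1} \cdots x_{i_n}$ over all $i_1 \le \cdots \le i_n$ with $i_j < i_{j+1}$ for $j \in K$. By~\cite[Theorem 3.6 and Section 4]{GR},
\begin{equation}\label{eq:GR}
    \ch(\psi^\lambda) = \sum_{\pi} \f_{n,\Des(\pi)},
    \qquad
    \ch(\sign \otimes \psi^\lambda) = \sum_{\pi} \f_{n,\Asc(\pi)},
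\end{equation}
where $\pi$ runs over the permutations of cycle type $\lambda$. Denote by $\psi^{OC}_n$ and $\psi^{EC}_n$ the sums of $\psi^\lambda$ over the cycle types occurring in $OC(n)$ and in $EC(n)$, respectively.

\begin{corollary}[{\cite{AHR}}]
For every $n \ge 0$ we have $\psi^{OC}_n = \sign \otimes \psi^{EC}_n$. Moreover,
\[
    \sum_{n \ge 0} \ch(\psi^{OC}_n)
    = \prod_{r = 1,2,4,8,\ldots} \left( \frac{1+p_r}{1-p_r} \right)^{1/(2r)} .
\]
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{t:equid} and~\eqref{eq:GR}. For the second, define $O^+(X)$ like $O(X)$, but with $C_+(\pi)$ in place of $C_-(\pi)$, and let $X^{(r)} := (x_{ab}^r)$. We claim that
\begin{equation}\label{eq:product}
    O^+(X) = \prod_{r = 1,2,4,8,\ldots} \left( \frac{\det(I + X^{(r)})}{\det(I - X^{(r)})} \right)^{1/(2r)} .
\end{equation}
The argument of Subsection~\ref{subsec:proof_det} applies to the difference of the two sides, once we check the analogues of Lemmas~\ref{t:sparse} and~\ref{t:split}.

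In the setting of Lemma~\ref{t:sparse}, each side is a product over the odd circuits $\gamma$. Writing $y = y_\gamma$, the factor on the left is $1/(1-y)$, and the factor on the right telescopes:
\[
    \prod_{r = 1,2,4,8,\ldots} \left( \frac{1+y^r}{1-y^r} \right)^{1/(2r)}
    = \prod_{r = 1,2,4,8,\ldots} \frac{(1-y^{2r})^{1/(2r)}}{(1-y^r)^{1/r}}
    = \frac{1}{1-y}.
\]
Both sides are unchanged under $X \mapsto \hX$, by the proof of Lemma~\ref{t:split}, since $\hX^{(r)} = U^{(r)} V$ and $X^{(r)} = V U^{(r)}$. This proves~\eqref{eq:product}.

Now take the rank one matrix of Section~\ref{sec:proof}, with $k$ arbitrary. By~\eqref{eq:GR}, $O^+(X)$ is $\sum_n \ch(\psi^{OC}_n)$ in the variables $x_1,\ldots,x_k$, while $\det(I \pm X^{(r)}) = 1 \pm p_r(x_1,\ldots,x_k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEHR}
R.\ M.\ Adin, S.\ Elizalde, P.\ Heged\H{u}s and Y.\ Roichman,
{\em Descent sets of permutations with only even or only odd cycle lengths},
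Proceedings of the 38th Conference on Formal Power Series and Algebraic Combinatorics (Seattle), S\'em.\ Lothar.\ Combin.\ (2026), 12 pp.

\bibitem{AHR}
R.\ M.\ Adin, P.\ Heged\H{u}s and Y.\ Roichman,
{\em Descent set distribution for permutations with cycles of only odd or only even lengths},
Algebr.\ Comb.~{\bf 9} (2026), 161--182. Numbering as in arXiv:2502.03507.

\bibitem{Bona}
M.\ B\'ona,
A Walk Through Combinatorics,
World Scientific, Hackensack, NJ, 2006.

\bibitem{CF}
P.\ Cartier and D.\ Foata,
Probl\`emes combinatoires de commutation et r\'earrangements,
Lecture Notes in Math.~85, Springer, Berlin, 1969.

\bibitem{Elizalde}
S.\ Elizalde,
{\em A bijection for descent sets of permutations with only even and only odd cycles},
arXiv:2503.09972 (2025).

\bibitem{GRR}
I.\ M.\ Gessel, A.\ Restivo and C.\ Reutenauer,
{\em A bijection between words and multisets of necklaces},
European J.\ Combin.~{\bf 33} (2012), 1537--1546.

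\bibitem{GR}
I.\ M.\ Gessel and C.\ Reutenauer,
{\em Counting permutations with given cycle structure and descent set},
J.\ Combin.\ Theory Ser.\ A~{\bf 64} (1993), 189--215.

\bibitem{LM}
D.\ Lind and B.\ Marcus,
An Introduction to Symbolic Dynamics and Coding,
Cambridge Univ.\ Press, Cambridge, 1995.

\bibitem{Lothaire}
M.\ Lothaire,
Combinatorics on Words,
Cambridge Univ.\ Press, Cambridge, 1997.

\bibitem{Lusztig}
G.\ Lusztig,
{\em Parabolic character sheaves, I},
Mosc.\ Math.\ J.~{\bf 4} (2004), 153--179.

\bibitem{Steinhardt}
J.\ Steinhardt,
{\em Permutations with ascending and descending blocks},
Electron.\ J.\ Combin.~{\bf 17} (2010), \#R14.

\bibitem{Williams}
R.\ F.\ Williams,
{\em Classification of subshifts of finite type},
Ann.\ of Math.~{\bf 98} (1973), 120--153.

\end{thebibliography}

\end{document}
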